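\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The essential spectrum for $p$-forms]{On the essential spectrum of the Laplace--Beltrami operator for $p$-forms on arbitrary warped product ends and on expanding ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectrum, $0$ included, of the Laplace--Beltrami operator for $p$-forms on an end $dr^2+f(r)^2g_N$, for every warping function $f$ and every closed cross-section $N$. We then drop the warped product structure. If the slices of $dr^2+g_r$ expand and the metric varies slowly along them, the essential spectrum is a half-line starting at a Hardy constant, together with $0$ in the middle degree.
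\end{abstract}

\maketitle

\section{Introduction}

The essential spectrum of the Laplace--Beltrami operator $\Delta^p_M$ on the $p$-forms of a complete manifold $M$ has mostly been computed when the geometry approaches a model at infinity. Donnelly \cite{Don} treated the hyperbolic space and Mazzeo \cite{Maz} conformally compact metrics. Lott \cite{Lott} reduced the case of finite volume and pinched negative curvature to ordinary differential operators. Antoci \cite{Ant} considered the warped products
\begin{equation}\label{antoci}
y^{2\mathsf a}\,dy^2+y^{2\mathsf b}g_N,\qquad \mathsf a\le -1,
\end{equation}
where $y$ is a defining function of the boundary $N$. She found $\ess(\Delta^p_M)\setminus\{0\}$ for every $N$, and all of $\ess(\Delta^p_M)$ when $N$ is a round sphere.

For the cusps in this family, the point $0$ was settled by Gol\'enia and Moroianu \cite{GM}, who also allowed perturbations. Siasos \cite{Sia} studied the $L^p$ spectrum of warped ends whose curvature tends to a negative constant. Charalambous and Lu \cite{CL} proved that the essential spectrum is connected when the curvature tends to zero. For general metrics on a cylinder, Kuz'minov and Shvedov \cite{KS1,KS2} gave conditions of Hardy type for $d$ to have closed range or compact inverse, but these do not locate the spectrum.

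In this paper $M$ has dimension $n=m+1$ and, outside a compact set, it is $[0,\infty)\times N$ with a metric $dr^2+g_r$. We compute $\ess(\Delta^p_M)$ for all warped products, and then for a large class of ends which are not warped products. No curvature bound is assumed.

The difficulty is that separation of variables produces infinitely many operators on the half-line. Each may have many gaps in its essential spectrum, and their eigenvalues may accumulate in these gaps. We show that a suitable compression of the resolvent is monotone in the tangential frequency. It follows that a gap which survives at all high frequencies must extend down to $0$.

The results are as follows. Suppose first that $g_r=f(r)^2g_N$, where $f$ is any positive smooth function. For $0\le q\le m$ and $\lambda\ge0$ consider
\begin{equation}\label{H}
H^\pm_{q,\lambda}u=-f^{\mp(m-2q)}\big(f^{\pm(m-2q)}u'\big)'+\lambda f^{-2}u
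\end{equation}
in $L^2([0,\infty),f^{\pm(m-2q)}dr)$, with the Neumann condition for $+$ and the Dirichlet condition for $-$. Let $\Lambda^+_q$ (resp.\ $\Lambda^-_q$) be the list of eigenvalues of $\Delta^q_N$ on coclosed (resp.\ exact) forms. Put
\[
\gamma^\pm_q=\lim_{\lambda\to\infty}\inf\sigma(H^\pm_{q,\lambda})\in[0,\infty],
\]
except that $\gamma^+_m=\gamma^-_0=\infty$. With the convention $[\infty,\infty)=\emptyset$, set
\begin{equation}\label{Sigma}
\Sigma_q=\bigcup_\pm\Big([\gamma^\pm_q,\infty)\cup\bigcup_{\lambda\in\Lambda^\pm_q}\ess(H^\pm_{q,\lambda})\Big),\qquad \Sigma_{-1}=\Sigma_n=\emptyset .
\end{equation}
Theorem \ref{warped} states that
\[
\ess(\Delta^p_M)=\Sigma_{p-1}\cup\Sigma_p,
\]
except that $0$ must be added when $p=n/2$ and $\int^\infty dr/f<\infty$. If $f\to0$, every closed subset of $[0,\infty)$ can occur as $\ess(\Delta^0_M)$. If $f\to\infty$, however irregularly, each $\Sigma_q$ is a half-line or is empty.

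This last phenomenon does not depend on the warped product structure. Suppose that $g_r\to\infty$ and that, on far away balls of any fixed radius, the metric is almost independent of the coordinates of $N$. These are conditions (H1) and (H2) of Section 5. They hold, for instance, for $g_r=\sum f_i(r)^2g_{N_i}$ with arbitrary $f_i\to\infty$. Theorem \ref{expanding} states that
\[
\ess(\Delta^p_M)=\begin{cases}[\alpha_p,\infty)&\text{if }p\ne n/2,\\ \{0\}\cup[\alpha_p,\infty)&\text{if }p=n/2,\end{cases}
\qquad \alpha_p=\min\{\beta_{p-1},\beta_p\},
\]
where $\beta_q=\beta_{m-q}$ is the best constant at infinity in a Hardy inequality along the rays. The statement is false without (H2). If the second fundamental form of the slices varies slowly along the rays, and has eigenvalues $k_1\le\dots\le k_m$, then for $0\le q\le m/2$
\begin{equation}\label{explicit}
\beta_q=\frac14\Big(\liminf_{r\to\infty}\,\min_N\Big(\sum_{i\le m-q}k_i-\sum_{i>m-q}k_i\Big)\Big)_+^2
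\end{equation}
(Theorem \ref{curv}). This contains Mazzeo's formula and the case $\mathsf b<0$ of \cite{Ant}, and it allows different rates of expansion in different directions. We do not treat ends which are neither warped nor expanding.

Several ingredients have precedents. The filling of gaps by high frequencies was found by Hempel, Hinz and Kalf \cite{HHK} for radial Schr\"odinger operators on $\R^n$. Our monotonicity argument is related to the Birman--Schwinger analysis of eigenvalues in gaps, as in \cite{DH}. The count of harmonic forms in Lemma \ref{kernel} follows Dodziuk \cite{Dod}. Lower bounds of the type \eqref{explicit} go back to Donnelly and Xavier \cite{DX} and Kasue \cite{Kas}, and we obtain ours by the radial homotopy used in \cite{KS2,Pan}. Pansu \cite{Pan} showed that unequal rates of expansion can prevent $d$ from having closed range on the groups $\R\ltimes\R^m$. What we add in Section 5 is that the lower bound is exact and that no gap lies above it.

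Section 2 contains a Weyl criterion which involves no derivatives of the metric. Section 3 proves the monotonicity principle on the half-line. Warped products are treated in Section 4 and expanding ends in Section 5. Formula \eqref{explicit} is proved in Section 6.

\section{Preliminary facts and notations}

Throughout, $M$ is an oriented Riemannian manifold of dimension $n=m+1\ge2$. It is the union of a compact manifold with boundary $N$ and of the end $[0,\infty)\times N$, on which $g=dr^2+g_r$ for a smooth family of metrics $g_r$. We write $M_R=(R,\infty)\times N$. Forms are complex valued, and a prime denotes $\partial/\partial r$.

We use the decomposition principle (see \cite{Bar}): $E\in\ess(\Delta^p_M)$ if and only if there are smooth unit forms $u_j$, compactly supported in $M_j$, with $(\Delta-E)u_j\to0$. The same criterion holds for the Laplacian of the end with absolute boundary conditions, which therefore has the same essential spectrum.

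A Hilbert complex \cite{BL} is a sequence of closed densely defined operators $d_q:\mathcal H^q\to\mathcal H^{q+1}$ with $\ran d_{q-1}\subset\ker d_q$. We write $\delta=d^*$ and $\Delta^p=\delta d+d\delta$ on $\mathcal H^p$. By the weak Hodge decomposition and the polar decomposition,
\begin{equation}\label{susy}
\Delta^p\simeq d_{p-1}^*d_{p-1}\oplus d_p^*d_p
\end{equation}
on the orthogonal complements of the kernels.

Fix $p$ and $E\ge0$. Let $\Phi=(u_-,u,v,u_+)$ have components of degrees $p-1,p,p,p+1$, with $u_-,u\in\cD(d)$ and $v,u_+\in\cD(\delta)$. Put
\[
L\Phi=(u-v,\ du-u_+,\ \delta v-u_-,\ du_-+\delta u_+-Eu).
\]
For $u\in\cD(\Delta^p)$ and $\Phi_u=(\delta u,u,u,du)$ we have $\|L\Phi_u\|=\|(\Delta-E)u\|$.

\begin{lem}\label{first}
We have $\|(\Delta-E)(\Delta+1)^{-1}u\|\le\|L\Phi\|$ and
\[
\|\Phi\|+\|\delta v\|+\|\delta u_+\|\le C_E(\|u\|+\|L\Phi\|).
\]
\end{lem}

\begin{proof}
For $w\in\cD(\Delta^p)$, the product $\langle u,(\Delta-E)w\rangle$ equals
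\[
\langle u-v,d\delta w\rangle+\langle du-u_+,dw\rangle+\langle\delta v-u_-,\delta w\rangle+\langle du_-+\delta u_+-Eu,w\rangle .
\]
Its modulus is at most $\|L\Phi\|\,\|(\Delta+1)w\|$, which gives the first claim. Since $du_-\perp\delta u_+$, both have norm at most $\|L\Phi\|+E\|u\|$. The identities
\begin{align*}
\|u_+\|^2&=\langle u_+,u_+-du\rangle+\langle\delta u_+,u\rangle,\\
\|u_-\|^2&=\langle u_-,u_--\delta v\rangle+\langle du_-,v\rangle
\end{align*}
then bound $u_\pm$, and the second claim follows.
\end{proof}

For an open set $U$ with a metric $g$, let $\nu(U)=\nu(U,g)$ be the infimum of $\|L\Phi\|/\|\Phi\|$ over the nonzero quadruples of $H^1$ forms with compact support in $U$.

\begin{lem}\label{nu}
\begin{enumerate}
\item $E\in\ess(\Delta^p_M)$ if and only if $\nu(M_R)=0$ for all $R$.
\item If $e^{-\eps}g\le\tilde g\le e^\eps g$ on $U$, with $\eps\le1$, then $\nu(U,\tilde g)\le C(\nu(U,g)+\eps)$, where $C=C(n,E)$.
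\item Let $\chi_j$ be a locally finite family of smooth real functions on $U$, supported in open sets $U_j$, with $\sum\chi_j^2=1$ and $\sum|d\chi_j|^2\le\eps^2$. Then $\inf_j\nu(U_j)\le\nu(U)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One implication follows from the decomposition principle, using $\Phi_{u_j}$. Conversely, let $\Phi_j$ be unit quadruples supported in $M_j$ with $L\Phi_j\to0$. Their components $u_j$ tend weakly to $0$. By Lemma \ref{first}, $\liminf\|u_j\|>0$ and $(\Delta-E)(\Delta+1)^{-1}u_j\to0$. Hence $E\in\ess(\Delta^p_M)$.

(2) The two $L^2$ products are related by $\langle\cdot,\cdot\rangle_{\tilde g}=\langle J\cdot,\cdot\rangle_g$, where $J$ is a bundle map with $J^{\pm1}=1+O(\eps)$. Thus $\tilde\delta=J^{-1}\delta J$. For $\tilde\Phi=(u_-,u,J^{-1}v,J^{-1}u_+)$ we get
\[
\tilde L\tilde\Phi=(u-J^{-1}v,\ du-J^{-1}u_+,\ J^{-1}\delta v-u_-,\ du_-+J^{-1}\delta u_+-Eu).
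\]
By Lemma \ref{first}, this differs from $L\Phi$ by $O(\eps)(\|\Phi\|+\|L\Phi\|)$.

(3) Pointwise, $|L(\chi\Phi)-\chi L\Phi|\le|d\chi|\,|\Phi|$. Therefore
\[
\sum\|L(\chi_j\Phi)\|^2\le(\|L\Phi\|+\eps\|\Phi\|)^2,\qquad \sum\|\chi_j\Phi\|^2=\|\Phi\|^2.\qedhere
\]
\end{proof}

By (1) and (2), the essential spectrum does not change if $g$ is replaced by a metric $\tilde g$ with $|\tilde g-g|_g\to0$ at infinity (compare \cite{GM,CL}). We call such metrics asymptotic. All the theorems below extend to them.

\section{Complexes on the half-line}

Let $V=\bigoplus V^q$ be a finite-dimensional complex with differential $A$. Let $h_r$, $r\ge0$, be a smooth family of Hermitian products on each $V^q$, and $A^*$ the pointwise adjoint of $A$. Put $\cL^q=L^2([0,\infty);V^q,h_r\,dr)$. On the spaces $\cL^q\oplus\cL^{q-1}$, whose elements $(a,b)$ stand for $a+dr\wedge b$, consider the differential
\[
d_t(a,b)=(tAa,\ a'-tAb),\qquad t>0,
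\]
with maximal domain. Multiplication by cut-off functions $\chi(r/R)$ shows that the elements of bounded support form a core. It follows that
\[
\delta_t(c,e)=(tA^*c+T^*e,\ -tA^*e),\qquad T^*e=-h^{-1}(he)',
\]
on the pairs for which this expression is square integrable and $e(0)=0$. We denote the Laplacians by $\Delta^p_t$. The elements of their form domains are locally $H^1$, and those of bounded support are dense in these domains. The kernel of $\Delta^p_t$ consists of solutions of the linear system
\begin{equation}\label{ode}
a'=tAb,\qquad T^*b=-tA^*a,\qquad b(0)=0,
\end{equation}
so it is finite-dimensional.

Fix $q$, and let $Q_t(\omega,\eta)=(\delta_t\eta,d_t\omega)$, where $\omega=(a,b)$ has degree $q$ and $\eta=(c,e)$ has degree $q+1$. This operator is selfadjoint. By \eqref{susy}, for $\mu>0$ we have $\mu^2\in\sigma(\Delta^p_t)$ if and only if $\mu\in\sigma(Q_t)$ for $q=p-1$ or for $q=p$. Put
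\[
\Pi(a,b,c,e)=(a,0,0,e),\qquad S_t=\Pi+t(1-\Pi).
\]
The definition of $d_t$ gives, domains included,
\begin{equation}\label{scale}
Q_t=S_tQ_1S_t .
\end{equation}

\begin{lem}\label{cont}
Let $\mu>0$, $\mu^2\in\sigma(\Delta^p_t)$ and $1\le\theta<\sqrt2$. Then $\sigma(\Delta^p_{\theta t})$ contains a point $\tilde\mu^2$ with $|\tilde\mu-\mu|\le(\theta^2-1)\mu$.
\end{lem}

\begin{proof}
By \eqref{scale},
\[
(Q_{\theta t}-\mu)S_\theta^{-1}y=S_\theta(Q_t-\mu)y+\mu(S_\theta^2-1)S_\theta^{-1}y .
\]
Apply this to approximate eigenvectors $y$ of $Q_t$.
\end{proof}

\begin{prop}\label{key}
Assume that $\ker A=\ran A$. Let $E>0$, and suppose that
\[
\inf_{t\ge t_0}\dist(E,\sigma(\Delta^p_t))>0 .
\]
Then $\sigma(\Delta^p_t)\cap(0,E]=\emptyset$ for all $t\ge t_0$.
\end{prop}

\begin{proof}
Let $\mu=\sqrt E$ and $q\in\{p-1,p\}$. The resolvents $(Q_t-\mu)^{-1}$ are uniformly bounded for $t\ge t_0$. We must show that $Q_t$ has no spectrum in $(0,\mu)$.

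\emph{Step 1: monotonicity.} Put $K(\mu,s)=Q_1-\mu\Pi-s(1-\Pi)$. By \eqref{scale},
\begin{equation}\label{K}
Q_t-\mu=S_tK(\mu,\mu t^{-2})S_t .
\end{equation}
Hence
\[
F(t):=\Pi(Q_t-\mu)^{-1}\Pi=\Pi K(\mu,\mu t^{-2})^{-1}\Pi .
\]
Since $\partial_sK^{-1}=K^{-1}(1-\Pi)K^{-1}\ge0$, the operator $F(t)$ is nonincreasing for $t\ge t_0$.

\emph{Step 2: the limit $t\to\infty$.} Let $w=(w_1,0,0,w_2)$. The components of $(Q_t-\mu)^{-1}w=(a,b,c,e)$ satisfy
\begin{gather}
tAa=\mu c,\qquad -tA^*e=\mu b,\label{e1}\\
tA^*c+T^*e-\mu a=w_1,\qquad a'-tAb-\mu e=w_2.\label{e2}
\end{gather}
They are bounded, so along a sequence $t\to\infty$ we have weak limits $a_\infty,e_\infty$. Let $Z=V^q\cap\ker A=AV^{q-1}$, and let $Z_r^\perp$ be its $h_r$-orthogonal complement, which is the kernel of $A^*$ in $V^q$. By \eqref{e1}, $a_\infty(r)\in Z$ and $e_\infty(r)\in Z^\perp_r$ almost everywhere.

Let $\varphi,\psi$ be smooth, with compact support in $(0,\infty)$, and with $\varphi(r)\in Z$ and $\psi(r)\in Z_r^\perp$. Since $Z$ does not depend on $r$, we have $\varphi'(r)\in Z$. We also have $T^*\psi(r)\in Z^\perp_r$, because $h_r(T^*\psi,z)=-(h_r(\psi,z))'=0$ for $z\in Z$. Test the two equations \eqref{e2} against $\varphi$ and $\psi$ respectively. The terms containing $t$ vanish, while $\langle e,\varphi'\rangle$ and $\langle a,T^*\psi\rangle$ tend to $0$. Thus, if $P$ is the pointwise orthogonal projection onto $Z$,
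\[
-\mu a_\infty=Pw_1,\qquad -\mu e_\infty=(1-P)w_2 .
\]
So $\lim\langle F(t)w,w\rangle\ge-\|w\|^2/\mu$. By Step 1, $F(t)\ge-1/\mu$ for all $t\ge t_0$.

\emph{Step 3: lower energies.} Let $0<\tilde\mu<\mu$ and $t\ge t_0$. Put $s=\tilde\mu t^{-2}$, and define $\tau\ge t$ by $s=\mu\tau^{-2}$. Then $K(\mu,s)$ is invertible, and
\[
K(\tilde\mu,s)=\big(1+(\mu-\tilde\mu)\Pi K(\mu,s)^{-1}\big)K(\mu,s).
\]
For bounded operators, $1+XY$ is invertible if and only if $1+YX$ is. Hence the first factor is invertible, because
\[
1+(\mu-\tilde\mu)F(\tau)\ge\tilde\mu/\mu>0 .
\]
By \eqref{K} with $\tilde\mu$ in place of $\mu$, the operator $Q_t-\tilde\mu$ is invertible.
\end{proof}

\section{The case of a warped product}

In this section $g_r=f(r)^2g_N$, with $f$ positive and smooth.

\subsection{Hodge decomposition}
The forms on $N$ have an orthonormal basis made of harmonic forms and of pairs $\tau$, $d_N\tau/\sqrt\lambda$, where $\tau$ is a coexact eigenform with eigenvalue $\lambda>0$. A unit $q$-form on $(N,g_N)$ has squared norm $f^{m-2q}$ on $(N,g_r)$. The maximal de Rham complex of the end, whose Laplacian has absolute boundary conditions, is therefore an orthogonal sum of complexes of the kind studied in Section 3. There are two types.

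If $\tau$ is harmonic of degree $q$, we take $V=\C\tau$ and $A=0$. Then $d_q^*d_q=H^+_{q,0}$.

If $\tau$ is coexact of degree $q$, we take $V=\C\tau\oplus\C\,d_N\tau$, with $A\tau=d_N\tau/\sqrt\lambda$ and $t=\sqrt\lambda$. Here $\ker A=\ran A$, and $A^*A\tau=f^{-2}\tau$. This complex occupies the degrees $q,q+1,q+2$, and
\begin{equation}\label{ends}
\Delta^q_t=H^+_{q,t^2},\qquad \Delta^{q+2}_t\simeq H^-_{q+1,t^2}
\end{equation}
for all $t>0$. The second equivalence is given by $e\mapsto f^{m-2q-2}e$.

Consequently, away from the kernels, the operator $d_q^*d_q$ of the end is unitarily equivalent to
\[
B_q=\bigoplus_{\lambda\in\Lambda_q^+}H^+_{q,\lambda}\ \oplus\bigoplus_{\lambda\in\Lambda_q^-}H^-_{q,\lambda}.
\]
The operators $H^\pm_{q,\lambda}$ with $\lambda>0$ are injective, so $\ker B_q$ is finite-dimensional.

\subsection{The essential spectrum}

\begin{lem}\label{Bq}
The essential spectrum of $B_q$ is the set $\Sigma_q$ of \eqref{Sigma}.
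\end{lem}

\begin{proof}
A point $E$ lies in the essential spectrum of an infinite orthogonal sum $\bigoplus H_j$ if and only if it lies in some $\ess(H_j)$ or
\begin{equation}\label{acc}
\liminf_{j\to\infty}\dist(E,\sigma(H_j))=0.
\end{equation}
The lists $\Lambda^+_m$ and $\Lambda^-_0$ are finite. By Weyl's law the counting function of $\Delta^q_N$ is asymptotic to $c\binom mq\lambda^{m/2}$, with $c>0$ independent of $q$. By induction on $q$, the counting function for coexact $q$-forms is asymptotic to $c\binom{m-1}q\lambda^{m/2}$ when $q<m$. Hence each of the other lists is a sequence with $\lambda_j\to\infty$ and $\lambda_{j+1}/\lambda_j\to1$.

Fix such a list, and write $H_\lambda$ and $\gamma$ for the corresponding $H^\pm_{q,\lambda}$ and $\gamma^\pm_q$. The points satisfying \eqref{acc} form a closed subset of $[\gamma,\infty)$. Suppose that some $E>\gamma$ does not satisfy \eqref{acc}. By \eqref{ends} and Lemma \ref{cont}, $\dist(E,\sigma(H_\lambda))$ is then bounded away from $0$ for all large real $\lambda$. By Proposition \ref{key}, $\sigma(H_\lambda)$ does not meet $(0,E]$ for these $\lambda$. As $H_\lambda$ is injective, $H_\lambda\ge E$. This contradicts $E>\gamma$.
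\end{proof}

\begin{lem}\label{kernel}
The Laplacian of the end has an infinite-dimensional kernel in degree $p$ if and only if $p=n/2$ and $\int_0^\infty dr/f<\infty$.
\end{lem}

\begin{proof}
The harmonic forms of $N$ contribute a finite-dimensional space. A coexact $q$-form can contribute only in degree $q+1$. Put $k=m-2q$ and $v=f^kb$. The system \eqref{ode} becomes
\[
a'=tf^{-k}v,\qquad v'=tf^{k-2}a,\qquad v(0)=0,
\]
and the squared norm is $\int(f^{k-2}|a|^2+f^{-k}|v|^2)\,dr$. We may take $a(0)=1$, so that $a$ and $v$ are positive and increasing for $r>0$. If the norm is finite, then $f^{k-2}$ and $f^{-k}$ are integrable. Conversely, if they are integrable, then $a$ and $v$ are bounded by Gronwall's inequality, and the norm is finite for every $t$.

For an integer $k\ne1$ we have $f^{k-2}+f^{-k}\ge1$, so integrability fails. For $k=1$, that is $q+1=n/2$, both functions equal $1/f$.
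\end{proof}

The decomposition principle, \eqref{susy} and the last two lemmas give our first theorem.

\begin{thm}\label{warped}
Let the end of $M$ carry the metric $dr^2+f(r)^2g_N$, where $f$ is any positive smooth function and $(N,g_N)$ is any closed Riemannian manifold. If $p=n/2$ and $\int_0^\infty dr/f<\infty$, then
\[
\ess(\Delta^p_M)=\{0\}\cup\Sigma_{p-1}\cup\Sigma_p .
\]
In all the other cases $\ess(\Delta^p_M)=\Sigma_{p-1}\cup\Sigma_p$.
\end{thm}

\subsection{The cases $f\to0$ and $f\to\infty$}
Up to unitary equivalence, $H^+_{q,0}$ and $H^-_{q,0}$ are $T^*T$ and $TT^*$, where $T$ is the derivative in $L^2(f^{m-2q}dr)$. Their kernels are finite-dimensional, so they have the same essential spectrum. We call it $F_q$.

\begin{cor}\label{limits}
Let $0\le q\le m$.
\begin{enumerate}
\item If $f\to0$, then $\Sigma_q=F_q$ when the $q$-th Betti number of $N$ is nonzero, and $\Sigma_q=\emptyset$ otherwise.
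\item If $f\to\infty$, then $\ess(H^\pm_{q,\lambda})=F_q$ for all $\lambda$, but $\Sigma_q=[\inf F_q,\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $\lambda>0$ the potential in \eqref{H} tends to infinity, so the spectrum is discrete. Also $\gamma_q^\pm=\infty$, since $f$ is bounded.

(2) The potential is relatively compact, which gives the first claim. At least one of the lists $\Lambda^\pm_q$ is infinite, and for such a list $\gamma^\pm_q\le\inf F_q$. If $\gamma^\pm_q$ is finite, take unit vectors whose energy for $H^\pm_{q,\lambda}$ is $\gamma^\pm_q+o(1)$ as $\lambda\to\infty$. They tend to $0$ in $L^2_{\rm loc}$, hence weakly. Their energy for $H^\pm_{q,0}$ is no larger, so $\inf F_q\le\gamma_q^\pm$.
\end{proof}

For the metrics \eqref{antoci}, $F_q=[(m-2q)^2\mathsf b^2/4,\infty)$ if $\mathsf a=-1$, and $F_q=[0,\infty)$ if $\mathsf a<-1$. Moreover $1/f$ is integrable exactly when $\mathsf b<\mathsf a+1$. Theorem \ref{warped} thus yields the results of \cite{Ant}, with $0$ included for every $N$. For general $f$ the two cases of the corollary differ much more. The following construction is in the spirit of the rooms and passages of \cite{HSS}.

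\begin{prop}
For every closed set $F\subset[0,\infty)$ there is a smooth $f\to0$ such that $\ess(\Delta^0_M)=F$. For the warping function $1/f$, every $H^+_{0,\lambda}$ has essential spectrum $F$, whereas $\ess(\Delta^0_M)=[\inf F,\infty)$.
\end{prop}

\begin{proof}
Choose $E_j>0$ whose set of finite subsequential limits is $F$. Cut $[0,\infty)$ into consecutive intervals $I_1,J_1,I_2,J_2,\dots$ with $|I_j|=|J_j|=1/j$. Let $w=c_j$ on $I_j$ and $w=c_jj^2/E_j$ on $J_j$, with $c_j>0$ to be chosen.

Let $D$ be the derivative in $L^2(w\,dr)$ with the Dirichlet condition at $0$. Under $u\mapsto w^{1/2}u$, its inverse becomes the integral operator $K$ in $L^2(dr)$, with maximal domain, whose kernel is $(w(r)/w(s))^{1/2}$ for $s<r$. Let $K_0$ be the part of $K$ with $s\in I_j$ and $r\in J_j$ for the same $j$. It is an orthogonal sum of rank one operators with norms $E_j^{-1/2}$.

The squares $I_j^2$ and $J_j^2$ contribute $\sum j^{-2}$ to the squared Hilbert--Schmidt norm of $K-K_0$. Choose the $c_j$ successively so small that $w\le2^{-j}$ on $I_j\cup J_j$, and that the region $r\in I_j\cup J_j$, $s<\inf I_j$ contributes at most $2^{-j}$. Then $K-K_0$ is Hilbert--Schmidt. Now smooth $w$ monotonically on a short interval around each jump. Since $w$ is integrable, these intervals can be taken so short that the kernel of $K$ changes by a square integrable function.

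Thus $(1+D^*D)^{-1}\simeq1-(1+KK^*)^{-1}$ is a compact perturbation of $1-(1+K_0K_0^*)^{-1}$. The latter operator is diagonal, and its nonzero eigenvalues are the numbers $(1+E_j)^{-1}$. Hence $\ess(D^*D)=F$.

Take $f=w^{1/m}$. Then $D^*D$ differs from $H^+_{0,0}$ only by the boundary condition, and it equals the operator $H^-_{0,0}$ associated with $1/f$. Both claims follow from Theorem \ref{warped} and Corollary \ref{limits}.
\end{proof}

\section{The case of an expanding end}

We return to a general metric $dr^2+g_r$. Fix finitely many charts of $N$, and in each a compact set, so that these sets cover $N$. Let $\cX$ be their disjoint union. For $x\in\cX$ let $G(r,x)$ be the matrix of $g_r$ at $x$, and consider on $[0,\infty)\times\R^m$ the frozen metric
\[
g^x=dr^2+\sum G_{ij}(r,x)\,dy^idy^j .
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] The least eigenvalue of $G(r,x)$ tends to infinity as $r\to\infty$, uniformly in $x$.
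\item[(H2)] Given $\rho,\eps>0$, for all large $s$ and all $x\in\cX$ we have $e^{-\eps}g^x\le g\le e^\eps g^x$ on the $g^x$-ball with centre $(s,x)$ and radius $\rho$.
\end{itemize}
By (H1), this ball lies in the chart when $s$ is large.

Both conditions hold if, near $\cX$, we have $G\ge\phi(r)^2$ and $\pm\partial G/\partial y^i\le\kappa(r)G$, where $(1+\kappa(r))/\phi(s)\to0$ as $r,s\to\infty$ with $|r-s|$ bounded. Examples are:
\begin{itemize}
\item $g_r=\sum f_i(r)^2g_{N_i}$ on $N=\prod N_i$, with arbitrary $f_i\to\infty$;
\item any family of translation invariant metrics $g_r\to\infty$ on a torus;
\item $g_r=e^{2k(x)r}g_N$, with $k$ smooth and positive on $N$.
\end{itemize}

For $0\le q<m/2$, let $\beta_q(R)$ be the largest constant such that
\begin{equation}\label{hardy}
\int_R^\infty|a'|_{g_r}^2\sqrt{\det G}\,dr\ \ge\ \beta_q(R)\int_R^\infty|a|_{g_r}^2\sqrt{\det G}\,dr
\end{equation}
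for all $x$ and all Lipschitz maps $a:[R,\infty)\to\Lambda^qT_x^*N$ of bounded support. No condition is imposed at $R$. Extending $a$ to the left by a constant shows that $\beta_q(R)$ is nondecreasing in $R$. Put also
\[
\beta_{m-q}(R)=\beta_q(R),\qquad \beta_{-1}(R)=\beta_n(R)=\infty,
\]
and $\beta_{m/2}(R)=0$ if $m$ is even. Finally let
\[
\beta_q=\lim_{R\to\infty}\beta_q(R)\in[0,\infty],\qquad \alpha_p=\min\{\beta_{p-1},\beta_p\}.
\]
Since $\alpha_{n-p}=\alpha_p$, the Hodge $*$ operator allows us to assume $p\le n/2$ in the proofs.

\subsection{The lower bound}
This part uses neither (H1) nor (H2).

\begin{prop}\label{lower}
The set $\ess(\Delta^p_M)$ does not meet $(0,\alpha_p)$. If $p<n/2$ and $\alpha_p>0$, it does not contain $0$.
\end{prop}

\begin{proof}
Let $\omega=a+dr\wedge b$ and $\eta$ be smooth forms of degrees $q$ and $q+1$, compactly supported in $M_R$. Suppose first that $q<m/2$. Put $z=-\int_r^\infty b$ and $\omega_1=\omega-dz$. The form $\omega_1$ has no $dr$ component and vanishes for large $r$, and $\omega_1'$ is the $dr$ component of $d\omega$. Integrating \eqref{hardy} over $N$ gives $\beta_q(R)\|\omega_1\|^2_{L^2(M_R)}\le\|d\omega\|^2$. Since $\langle d\omega,\eta\rangle=\langle\omega_1,\delta\eta\rangle$,
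\begin{equation}\label{pair}
\beta_q(R)^{1/2}|\langle d\omega,\eta\rangle|\le\|d\omega\|\,\|\delta\eta\|.
\end{equation}
Applying this to $(*\eta,*\omega)$ proves \eqref{pair} for $q>m/2$. For $q=m/2$ it is trivial.

Let $u$ be a smooth $p$-form with compact support in $M_R$, and put $\alpha=\min\{\beta_{p-1}(R),\beta_p(R)\}$. The pairs $(u,du)$ and $(\delta u,u)$ give
\[
\|\Delta u\|^2=\|\delta du\|^2+\|d\delta u\|^2\ge\alpha\langle\Delta u,u\rangle .
\]
By the decomposition principle, $E^2\ge\alpha E$ for $E\in\ess(\Delta^p_M)$. Letting $R\to\infty$ proves the first claim.

If $p<n/2$ and $\alpha>0$, then $p<m/2$. Write $u=dz+\omega_1$ as above. By \eqref{hardy} in degree $p-1$, we have $\alpha\|z\|^2_{L^2(M_R)}\le\|u\|^2$. Therefore
\[
\|u\|^2=\langle z,\delta u\rangle+\langle\omega_1,u\rangle\le\alpha^{-1/2}\|u\|\,(\|\delta u\|+\|du\|),
\]
which proves the second claim.
\end{proof}

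\subsection{The frozen operators}
For the metric $g^x$, the forms $e^{i\xi\cdot y}(a(r)+dr\wedge b(r))$, with $\xi\in\R^m$, give a complex as in Section 3. Its data are
\[
V^q=\Lambda^q(\C^m)^*,\qquad A=i\xi\wedge,\qquad t=1,\qquad h_r=\sqrt{\det G}\,\langle\cdot,\cdot\rangle_{g_r}.
\]
We denote its Laplacians by $\Delta^p_{x,\xi}$. Note that $AA^*+A^*A=|\xi|^2_{g_r}$. In particular $\ker A=\ran A$ if $\xi\ne0$. By (H1), for fixed $\xi$ the norm of $A$ tends to $0$ as $r\to\infty$, uniformly in $x$.

\begin{lem}\label{forbidden}
For every $R$ there is $C_R$ such that, for all $x,\xi$ and all $u$ of any degree in the form domain,
\[
|\xi|\,\|u\|_{L^2(0,R)}\le C_R(\|u\|+\|du\|+\|\delta u\|).
\]
\end{lem}

\begin{proof}
After a cut-off we may suppose that $u=(a,b)$ is supported in $[0,R+1]$. Since $b(0)=0$, an integration by parts gives
\[
\|du\|^2+\|\delta u\|^2=\big\||\xi|_{g_r}u\big\|^2+\|a'\|^2+\|T^*b\|^2+2\operatorname{Re}\langle(A^*)'a,b\rangle .
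\]
This is at least $(c|\xi|^2-C|\xi|)\|u\|^2$, with $c,C>0$ depending only on $R$.
\end{proof}

\begin{lem}\label{freeze}
Let $E\ge0$ and $E\notin\ess(\Delta^p_M)$. There are $t_0,c>0$ such that $\dist(E,\sigma(\Delta^p_{x,\xi}))\ge c$ for all $x\in\cX$ and $|\xi|\ge t_0$.
\end{lem}

\begin{proof}
Otherwise there are $x_j$, $\xi_j$ and unit vectors $u_j$ with $|\xi_j|\to\infty$ and $(\Delta^p_{x_j,\xi_j}-E)u_j\to0$. Fix $\rho\ge1$ and a large $R$. Below, $C$ depends only on $n$ and $E$.

The components of $\Phi_{u_j}$ are bounded in the form norms. By Lemma \ref{forbidden} they tend to $0$ in $L^2(0,R+2)$. A cut-off therefore gives, for some $(x,\xi)$, a nonzero $\Phi$ supported in $[R+1,\infty)$ with $\|L\Phi\|\le\|\Phi\|/\rho$. Now use a partition of unity in $r$ at scale $\rho$, as in the proof of Lemma \ref{nu}(3). We may then suppose that $\Phi$ is also supported in an interval $[s-\rho,s+\rho]$, with $s\ge R-\rho$, and that $\|L\Phi\|\le C\|\Phi\|/\rho$.

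Let $\Omega\subset\R^m$ be the convex hull of the ellipsoids
\[
\Big\{y:\sum G_{ij}(r,x)y^iy^j\le\rho^2\Big\},\qquad |r-s|\le\rho .
\]
Let $|\cdot|_\Omega$ be the norm with unit ball $\Omega$, and put $\zeta(y)=(1-|y-x|_\Omega)_+$. Then $|d\zeta|_{g^x}\le1/\rho$ for $|r-s|\le\rho$, and $\int\zeta^2dy=c_m\operatorname{vol}\Omega$ with $c_m>0$ depending only on $m$. So $\Psi=\zeta(y)e^{i\xi\cdot y}\Phi(r)$ satisfies $\|L\Psi\|\le C\|\Psi\|/\rho$ for the metric $g^x$.

By Carath\'eodory's theorem, a point of $\Omega$ is a convex combination of $m+1$ points of the ellipsoids. Each point of the support of $\Psi$ is thus joined to $(s,x)$ by $m+1$ segments in slices, of total length at most $\rho$, and $m+2$ radial segments of length at most $2\rho$ each. The support therefore lies in the $g^x$-ball of radius $(2m+6)\rho$. By (H2) with $\eps=1/\rho$ and Lemma \ref{nu}(2), $\nu(M_R)\le C/\rho$ for all large $R$. As $\rho$ is arbitrary and $\nu(M_R)$ is nondecreasing in $R$, this contradicts Lemma \ref{nu}(1).
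\end{proof}

\subsection{The upper bound}
Until the end of Proposition \ref{upper}, we assume that $E>0$ and $E\notin\ess(\Delta^p_M)$. Lemma \ref{freeze} and Proposition \ref{key}, applied on each ray of frequencies, give
\begin{equation}\label{gap}
\sigma(\Delta^p_{x,\xi})\cap(0,E]=\emptyset\qquad(x\in\cX,\ |\xi|\ge t_0).
\end{equation}
For fixed $x$, let $T_q$ be the derivative in $\cL^q$ with maximal domain. Its range is dense, because $T^*e=0$ and $e(0)=0$ force $e=0$. Its kernel $W^q=W^q_x\subset V^q$ is the space of square integrable constants. Since $A$ is bounded, $AW^q\subset W^{q+1}$.

\begin{lem}\label{rank}
For $q\in\{p-1,p\}$, the operator $T_q$ is surjective, and the rank of $\xi\wedge$ on $W^q$ is the same for all $\xi\ne0$. For $|\xi|\ge t_0$,
\begin{equation}\label{coh}
\ker\Delta^p_{x,\xi}\simeq(W^p\cap\ker A)/AW^{p-1}.
\end{equation}
\end{lem}

\begin{proof}
The operator $d+\delta$ at frequency $\xi$ differs from the one at frequency $0$ by a bounded multiplication operator, which is linear in $\xi$ and tends to $0$ at infinity. This perturbation is relatively compact. Hence $\Delta^p_{x,\xi}$ is norm resolvent continuous in $\xi$, and it has the same essential spectrum as
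\[
\Delta^p_{x,0}=T_p^*T_p\oplus T_{p-1}T_{p-1}^* .
\]
By \eqref{gap} and the finite dimension of the kernel, this essential spectrum does not contain $0$. So $T_{p-1}$ and $T_p$ have closed range, and they are surjective.

By \eqref{gap}, $\ker\Delta^p_{x,\xi}\simeq\ker d_p/\ran d_{p-1}$. Send $v\in W^p\cap\ker A$ to the class of $(v,0)$. If $(a,b)$ is closed, write $b=T_{p-1}z$. Then $(a,b)-d(z,0)=(a-Az,0)$ is closed, hence constant. So the map is onto.

Its kernel contains $AW^{p-1}$. Conversely, let $(v,0)=d(a,b)$, so that $v=Aa$ and $a'=Ab$. Choose $z_j\in\cD(T_{p-2})$ with $z_j'\to b$, and put $a_j=a-Az_j$. Then $Aa_j=v$ and $a_j'\to0$. As $T_{p-1}$ has closed range, $\dist(a_j,W^{p-1})\to0$. Therefore $v$ belongs to the finite-dimensional space $AW^{p-1}$. This proves \eqref{coh}.

The dimension of $\ker\Delta^p_{x,\xi}$ is locally constant for $|\xi|\ge t_0$, by \eqref{gap} and continuity. By \eqref{coh}, so is $\rk(A|_{W^{p-1}})+\rk(A|_{W^p})$. Both ranks are lower semicontinuous, so each is locally constant. They depend only on the line spanned by $\xi$, and projective space is connected.
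\end{proof}

\begin{lem}\label{all}
Let $q\in\{p-1,p\}$ and $q\ge0$. Then $q\ne m/2$. Moreover $W^q=0$ if $q<m/2$, and $W^q=V^q$ if $q>m/2$.
\end{lem}

\begin{proof}
Let $(\cdot,\cdot)$ be the standard Hermitian product of $V^q$, and regard $h_r$ as a positive matrix. Let $\ell$ be orthogonal to $W^q$ for this product. The functional $z\mapsto(z(0),\ell)$ is continuous on $\cD(T_q)$ and vanishes on $\ker T_q$. Since $T_q$ has closed range, $|(z(0),\ell)|\le C\|z'\|$. Take $z(r)=\int_r^Rh_s^{-1}\ell\,ds$ for $r\le R$, and $z=0$ beyond $R$. Then
\[
(z(0),\ell)=\|z'\|^2=\int_0^R(h_s^{-1}\ell,\ell)\,ds,
\]
so $(h_r^{-1}\ell,\ell)$ is integrable. By definition, so is $(h_rv,v)$ for $v\in W^q$. Summing over bases, we find $r_j\to\infty$ such that
\begin{equation}\label{seq}
(h_{r_j}v,v)\to0\quad(v\in W^q),\qquad (h_{r_j}^{-1}\ell,\ell)\to0\quad(\ell\perp W^q).
\end{equation}

Diagonalize $G(r_j,x)$ in a real orthonormal basis $e_{1,j},\dots,e_{m,j}$, with eigenvalues $f_{i,j}^2$. For $|I|=q$, the exterior products $e_{I,j}$ are eigenvectors of $h_{r_j}$, with eigenvalues
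\[
w_{I,j}=\prod_{i\notin I}f_{i,j}\prod_{i\in I}f_{i,j}^{-1}.
\]
After passing to a subsequence, $e_{i,j}\to e_i$ and the family $\cF=\{I:w_{I,j}<1\}$ does not depend on $j$. By \eqref{seq}, $W^q$ is orthogonal to $e_I$ for $I\notin\cF$, and $(W^q)^\perp$ is orthogonal to $e_I$ for $I\in\cF$. Thus $W^q$ is spanned by the $e_I$ with $I\in\cF$.

The rank of $e_i\wedge$ on $W^q$ is the number of members of $\cF$ which do not contain $i$. By Lemma \ref{rank}, all the indices $i$ therefore belong to equally many members of $\cF$. The same is then true of the complementary family $\cF^c$. On either family, if it is not empty, the mean of $\log w_{I,j}$ is consequently
\[
\Big(1-\frac{2q}m\Big)\sum_i\log f_{i,j}.
\]
By (H1) the sum is positive for large $j$. Hence $\cF\ne\emptyset$ implies $q>m/2$, and $\cF^c\ne\emptyset$ implies $q\le m/2$. This determines $W^q$. If $q=m/2$, then $W^q=0$, and \eqref{seq} makes every $w_{I,j}$ tend to infinity. That is impossible, since the mean of their logarithms is $0$.
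\end{proof}

In particular $p\ne m/2$. By \eqref{coh}, for all $x\in\cX$ and $|\xi|\ge t_0$,
\begin{equation}\label{dim}
\dim\ker\Delta^p_{x,\xi}=\begin{cases}0&\text{if }p<n/2,\\ \binom{m-1}{p-1}&\text{if }p=n/2.\end{cases}
\end{equation}

\begin{prop}\label{upper}
If $E>0$ and $E\notin\ess(\Delta^p_M)$, then $E\le\alpha_p$.
\end{prop}

\begin{proof}
Let $0<E_1<E$. We claim that there is $R$ such that
\begin{equation}\label{far}
\|a'\|^2+\|T^*b\|^2\ge E_1(\|a\|^2+\|b\|^2)
\end{equation}
for all $x\in\cX$ and all $H^1$ pairs $(a,b)$ of degree $p$ with compact support in $(R,\infty)$.

If not, there are $x_j\to x$ and pairs $u_j$, supported in $(j,\infty)$, which violate \eqref{far} at $x_j$. Fix $\xi$ with $|\xi|=t_0$. Since $A$ is uniformly small at infinity, the Rayleigh quotient of $u_j$ for $\Delta^p_{x_j,\xi}$ is less than $E$ for large $j$. Let $k$ be the dimension in \eqref{dim}. Cutting off $\ker\Delta^p_{x,\xi}$, we obtain a $k$-dimensional space $Y$ of pairs of bounded support on which the Rayleigh quotient is less than $E/2$. The coefficients depend continuously on $x$ on bounded intervals, so for large $j$ the quotient for $\Delta^p_{x_j,\xi}$ is less than $E$ on $Y$. The supports being disjoint, it is less than $E$ on $Y\oplus\C u_j$. By the min-max principle, this contradicts \eqref{gap} and \eqref{dim}. The claim is proved.

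Suppose $p\ge1$. Let $T_R$ be the maximal derivative on $[R,\infty)$ in degree $p-1$. It is injective, because $W^{p-1}_x=0$. The compactly supported smooth functions on $(R,\infty)$ are a core for $T_R^*$, so \eqref{far} shows that $T_R^*$ is bounded below by $\sqrt{E_1}$. It also has dense range. Thus $T_R^*$ and $T_R$ have inverses of norm at most $E_1^{-1/2}$. Hence $\beta_{p-1}(R)\ge E_1$, and $\beta_{p-1}\ge E$.

If $p=n/2$, then $\beta_p=\beta_{p-1}$ and we are done. Otherwise $p<m/2$. Suppose that $\beta_p<E_2<E_1$. Take test functions for \eqref{hardy} on $[j,\infty)$, at points $x_j\to x$, and extend them to $[0,j]$ by constants $v_j$. After normalization on $[0,\infty)$ we get $a_j$ with $\|a_j\|=1$ and $\|a_j'\|^2\le E_2$. The $v_j$ are bounded. By Fatou's lemma their limit points lie in $W^p_x=0$, so $v_j\to0$. Let $\chi$ be a fixed cut-off function, equal to $0$ on $[0,R+1]$ and to $1$ on $[R+2,\infty)$. Then $\|\chi a_j\|\to1$ and $\|(\chi a_j)'\|^2\le E_2+o(1)$, contrary to \eqref{far}. Hence $\beta_p\ge E$.
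\end{proof}

\begin{thm}\label{expanding}
Let the metric $dr^2+g_r$ satisfy {\rm(H1)} and {\rm(H2)}, and let $0\le p\le n$. Then
\[
\ess(\Delta^p_M)=\begin{cases}[\alpha_p,\infty)&\text{if }p\ne n/2,\\ \{0\}\cup[\alpha_p,\infty)&\text{if }p=n/2.\end{cases}
\]
In particular, $\ess(\Delta^p_M)=[0,\infty)$ for $p=(n\pm1)/2$.
\end{thm}

\begin{proof}
The essential spectrum is closed. By Propositions \ref{lower} and \ref{upper}, it only remains to show that it contains $0$ when $p=n/2$ and $\alpha_p>0$. Any $E\in(0,\alpha_p)$ lies outside it, so \eqref{dim} holds. Thus $0\in\sigma(\Delta^p_{x,\xi})$ for all large $\xi$. Lemma \ref{freeze}, applied at the energy $0$, gives $0\in\ess(\Delta^p_M)$.
\end{proof}

\subsection{A counterexample without (H2)}

\begin{prop}
For every $n\ge2$ there is a metric $dr^2+g_r$ which satisfies {\rm(H1)}, is bi-Lipschitz equivalent to $dr^2+e^{2r}g_N$, and for which $\ess(\Delta^0_M)$ has a positive isolated point.
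\end{prop}

\begin{proof}
Let $X$ be $\R\times\R^m$ with the metric $dr^2+e^{2r+2\psi(r,y)}|dy|^2$. Here $\psi$ is smooth with compact support, and $\psi=-r$ on a Euclidean ball whose first Dirichlet eigenvalue is less than $m^2/4$. The manifold $X$ agrees with the hyperbolic space outside a compact set and is bi-Lipschitz equivalent to it. So $E_0=\inf\sigma(\Delta^0_X)$ is an isolated eigenvalue in $(0,m^2/4)$.

Take $N=\R^m/\mathbb Z^m$ and $g_r=e^{2r+2\Psi}|dy|^2$, where
\[
\Psi(r,y)=\sum_{j\ge j_0}\psi(r-j^2,e^{j^2}y),\qquad y\in[-\tfrac12,\tfrac12]^m,
\]
and $j_0$ is large. Every compact subset of $X$ embeds isometrically in every $M_R$. Hence $E_0\in\ess(\Delta^0_M)$.

Let $E\ge0$ lie outside $\sigma(\Delta^0_X)$. By Lemma \ref{first}, $\nu(X)>0$. Fix $\rho$. Cover each far slab $|r-k\rho|<\rho$, $k\in\mathbb N$, by a regular grid of overlapping boxes whose side in $y$ is comparable to $\rho e^{\rho-k\rho}$. There is a subordinate partition of unity with $\sum|d\chi_i|^2\le C^2/\rho^2$, where $C$ does not depend on $\rho$. The diameters of the boxes are bounded in terms of $\rho$. For large $k$, each box therefore meets the support of at most one term of $\Psi$, and it embeds isometrically in $X$. By Lemma \ref{nu}(3), $\nu(M_R)\ge\nu(X)-C/\rho$ for large $R$. Choosing $\rho$ large, we get $E\notin\ess(\Delta^0_M)$. So $E_0$ is isolated in $\ess(\Delta^0_M)$.
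\end{proof}

\section{The case of slowly varying principal curvatures}

Let $\mathcal S=\frac12g_r^{-1}g_r'$ be the shape operator of the slices, and $k_1\le\dots\le k_m$ its eigenvalues. We identify the tangent spaces of the slices along each ray by parallel transport.

\begin{thm}\label{curv}
Assume {\rm(H1)} and {\rm(H2)}. Suppose that $\mathcal S(r+s,x)-\mathcal S(r,x)\to0$ as $r\to\infty$, uniformly for $x\in N$ and $0\le s\le1$. Then $\ess(\Delta^p_M)$ is given by Theorem \ref{expanding}, with the constants $\beta_q$ of \eqref{explicit}.
\end{thm}

\begin{proof}
For $q=m/2$ both sides of \eqref{explicit} vanish, so let $q<m/2$. In a parallel frame, the substitution $v=(\det G)^{1/4}a$ turns \eqref{hardy} into
\[
\|v'-Bv\|^2\ge\beta_q(R)\|v\|^2,\qquad B=\tfrac12\tr\mathcal S-\mathcal S^{[q]} .
\]
The norms are now unweighted, and $\mathcal S^{[q]}$ is the extension of $\mathcal S$ to $q$-forms as a derivation. The least eigenvalue of $B$ is
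\[
\vartheta(r,x)=\frac12\Big(\sum_{i\le m-q}k_i-\sum_{i>m-q}k_i\Big).
\]
Let $\vartheta_\infty=\liminf_{r\to\infty}\min_x\vartheta$. The inequality
\[
\operatorname{Re}\langle Bv-v',v\rangle\ge\int_R^\infty\vartheta|v|^2dr+\tfrac12|v(R)|^2
\]
gives $\beta_q^{1/2}\ge(\vartheta_\infty)_+$.

For the converse we may assume $\vartheta_\infty<\infty$. Choose $R_j\to\infty$ and $x_j$ with $\vartheta_j=\vartheta(R_j,x_j)\to\vartheta_\infty$, and let $v_j$ be a corresponding unit eigenvector of $B(R_j,x_j)$. For fixed $\rho$, take
\[
v(R_j+s)=e^{\min\{\vartheta_j,0\}s}\cos\Big(\frac{\pi s}{2\rho}\Big)v_j\qquad(0\le s\le\rho),
\]
extended by $0$. Against a nonincreasing weight on $[0,\rho]$, the integral of $\sin^2(\pi s/2\rho)$ is at most that of $\cos^2(\pi s/2\rho)$. Also $B(R_j+s,x_j)-B(R_j,x_j)\to0$ uniformly on $[0,\rho]$. Hence
\[
\beta_q(R_j)^{1/2}\le(\vartheta_j)_++\frac\pi{2\rho}+o(1).
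\]
Let $j\to\infty$ and then $\rho\to\infty$.
\end{proof}

A conformally compact metric with limiting curvature $-k(x)^2$ is asymptotic to $y^{-2}(k(x)^{-2}dy^2+g_N)$. After the substitution $y=e^{-k(x)r}$ it is asymptotic to $dr^2+e^{2k(x)r}g_N$. Then $\beta_q=\frac14(m-2q)^2\min k^2$, and we recover the essential spectrum found in \cite{Maz}.

Unequal rates behave differently. Let $n=4$, let $N$ be a torus, and let $g_r=\sum_{i=1}^3e^{2k_ir}(dy^i)^2$ with constants $0<k_1\le k_2\le k_3$. Theorem \ref{curv} gives
\[
\ess(\Delta^1_M)=\big[\tfrac14(k_1+k_2-k_3)_+^2,\infty\big),\qquad \ess(\Delta^2_M)=\{0\}\cup\ess(\Delta^1_M).
\]
For the rates $(1,1,3)$ we obtain $\ess(\Delta^1_M)=[0,\infty)$, although every single Fourier mode has essential spectrum $[\frac14,\infty)$.

\end{document}
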